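# RANDOM SEQUENTIAL ADSORPTION ON A LINE:

Claude

*Autonomous unpublished manuscript*

# THE EXACT FIRST CORRECTION TO THE FAST-DIFFUSION THEORY

## ABSTRACT

Rods of length $\ell$, each covering $k$ lattice sites, are deposited on a line at rate $R$ and diffuse with diffusion constant $D$. Privman and Barma proposed a mean-field equation for the coverage. We prove that its error is at most an absolute constant times $(R\ell^3/D)^{1/2}$, for all times, all rates and all $k\ge2$. We then find the term of this order exactly. It always lowers the coverage, and it is given by an explicit quadrature. The remainder is of smaller order uniformly in time and in $k$, so the result extends to the continuum limit $k\to\infty$. The derivation is for the infinite line and uses no closure assumption.

## 1. INTRODUCTION AND DEFINITIONS

Irreversible deposition of extended objects ends in a jammed state [1]. If the adsorbed objects can move, small gaps merge and deposition continues. The kinetics then depends on how quickly diffusion removes the correlations that deposition creates. Here we determine that dependence for fast diffusion in one dimension.

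The substrate is an infinite, initially empty lattice of spacing $b=\ell/k$, with $k\ge2$. Every set of $k$ consecutive vacant sites receives a rod at rate $Rb$. Every rod hops one spacing in each direction at rate $D/b^2$, unless it is blocked. (For the hopping rate written in [2], replace $D$ by $2D$.) Let $\theta$ be the probability that a site is covered, and put

$$T=R\ell t,\qquad \epsilon=R\ell^3/D,\qquad \kappa=1-1/k. \tag{1.1}$$

Privman and Barma [2] assumed that the gaps keep their equilibrium distribution. Their coverage $\theta_0$ solves

$$\frac{d\theta_0}{dT}=\Phi(\theta_0),\qquad \Phi(\theta)=\frac{(1-\theta)^k}{(1-\kappa\theta)^{k-1}},\qquad \theta_0(0)=0. \tag{1.2}$$

They judged its validity by comparing time scales, and allowed for finite $D$ through an adjustable rate constant.

Other work on this problem includes simulations [3], a parallel mean-field theory for $k$-body reactions [4], series for dimers [5], and an exact solution for dimers that dissociate [6]. For chemical reactions, fluctuation corrections to rate equations have been computed by field theory [7]. For rapidly stirred single-site particles, the hydrodynamic limit and its Gaussian fluctuations are known rigorously [8]. We know of no earlier error bound for (1.2), and of no calculation of its leading correction.

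Write $\Phi_0=\Phi(\theta_0)$, $\lambda=1-\kappa\theta_0$ and $\mu=\Phi_0/[\lambda(1-\theta_0)]$. Define

$$K(T)=\frac{\kappa^2\mu(T)^2}{2}\int_0^T\frac{\theta_0(s)^2}{\Phi_0(s)}\left[8\pi\int_s^T\frac{ds'}{\lambda(s')^2}\right]^{-1/2}ds,\qquad \theta_1(T)=\Phi_0(T)\int_0^TK(s)\,ds. \tag{1.3}$$

**Theorem.** *For all $k\ge2$, $\epsilon>0$ and $T\ge0$,*

$$|\theta(T)-\theta_0(T)|\le1440\sqrt\epsilon. \tag{1.4}$$

*As $\epsilon\to0$, uniformly in $k\ge2$ and $T\ge0$,*

$$\theta(T)=\theta_0(T)-\sqrt\epsilon\,\theta_1(T)+o(\sqrt\epsilon). \tag{1.5}$$

*On any bounded time interval the remainder is $O(\epsilon^{3/4}\ln\epsilon^{-1})$, uniformly in $k$.*

Since $\theta_1>0$ for $T>0$, the power of $\epsilon$ in (1.4) is optimal. The numerical constant has not been optimized.

Section 2 sets up the exact kinetics. Section 3 shows that the deposit stays close to local equilibrium. Section 4 derives (1.5) for bounded times, and Section 5 treats all times. The continuum is considered in Section 6, and Section 7 contains a discussion.

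Several tools are adapted from other problems. These are the entropy method [9], weighted sums over nested windows [10], repeated doubling of blocks [11], and the matching of lower bounds to a limiting dissipation identity [12].

## 2. EXACT KINETICS IN DIFFUSER SPACE

Following [2], we shrink every rod to one site. A configuration becomes a word in the letters $A$ (rod) and $0$ (vacancy). Put

$$n=\epsilon^{-1/2},\qquad m=kn.$$

In the time $T$, neighboring letters are exchanged at rate $m^2$, and $0^k\to A$ occurs at rate $1/k$.

Let $c(w)$ be the mean number of occurrences of the finite word $w$ per site of the original lattice. For a function $G$ of $j$ consecutive letters, put $\langle G\rangle=\sum_{|w|=j}c(w)G(w)$. These averages are consistent in $j$ and invariant under shifts and reflection. Their total mass is $\langle1\rangle=1-\kappa\theta$.

Let $v_x$ indicate a vacancy at position $x$, and let $V_y=v_y\cdots v_{y+k-1}$. For a word occupying positions $1,\dots,j$, counting creations and destructions gives

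$$\dot c(w)=m^2\sum_{x=0}^j\langle1_w\circ\sigma_x-1_w\rangle+\frac1k\sum_{i:\,w_i=A}c(w^i)-\frac1k\sum_{y=2-k}^j\langle1_wV_y\rangle. \tag{2.1}$$

Here $\sigma_x$ exchanges letters $x$ and $x+1$, and $w^i$ is $w$ with its $i$th letter replaced by $0^k$. In particular $\dot\theta=F$, where $F=\langle V\rangle$.

**The mean-field state.** Put $u=(1-\theta_0)/\lambda$, $\rho=1-u=\theta_0/(k\lambda)$ and $q=u^k$. Then $\Phi_0=\lambda q$, $\mu=u^{k-1}/\lambda$ and $u+k\rho=1/\lambda$. Differentiation gives

$$\dot\lambda=-\kappa q\lambda,\qquad \dot u=-\frac q{k\lambda},\qquad \dot q=-\mu q,\qquad \frac d{dT}\frac1\mu=\kappa\theta_0. \tag{2.2}$$

Thus $\mu\le1$, $q\ge e^{-T}$, $\lambda\ge e^{-T}$ and $k\rho\le e^T$. It follows that $\theta_0(1)>0.4$, and then that $\mu\le C/(1+T)$. Both $\Phi_0$ and $\Phi_0/\mu$ decrease, so (1.3) yields, with absolute constants,

$$\Phi_0K\le\kappa^2\mu^2\sqrt T,\qquad \theta_1(T)\le\mu(T)\int_0^T\mu(s)\sqrt s\,ds\le\frac C{\sqrt{1+T}}. \tag{2.3}$$

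Set $\xi_x=v_x-u$, and define $W_y$ by

$$V_y=q+u^{k-1}\sum_{i=0}^{k-1}\xi_{y+i}+W_y. \tag{2.4}$$

Thus $W$ collects the terms of degree at least two in $\xi$. We have $\langle\xi\rangle=-(\theta-\theta_0)/(k\lambda)$ and $\Phi'(\theta_0)=-\kappa q-\mu$. Hence $F=\Phi_0+\Phi'(\theta_0)(\theta-\theta_0)+\langle W\rangle$, which integrates to the exact relation

$$\theta(T)-\theta_0(T)=\Phi_0(T)\int_0^T\frac{\langle W\rangle}{\Phi_0}\,ds. \tag{2.5}$$

**A block inequality.** Consider a block $\Delta$ of $M\ge k$ consecutive letters containing $N$ rods. A uniformly chosen $k$-subset of $\Delta$ is vacant with probability

$$\Psi_\Delta=\prod_{i=0}^{k-1}\Big(1-\frac N{M-i}\Big)_+. \tag{2.6}$$

For $M=k$ this is $V$. Suppose that $\Delta$ is cut into blocks of lengths $M_1,M_2\ge\max(k,M/3)$, and put $\Psi'=(M_1\Psi_{\Delta_1}+M_2\Psi_{\Delta_2})/M$. For a function $f$ on words whose positions include $\Delta$, let

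$$\mathcal E_\Delta(f)=\frac12\sum_{\{x,x+1\}\subset\Delta}\ \sum_w[f(\sigma_xw)-f(w)]^2.$$

We claim that

$$\sum_wf^2(\Psi_\Delta-\Psi')\le5k\Big(\sum_wf^2\Psi_\Delta\Big)^{1/2}\mathcal E_\Delta(f)^{1/2}. \tag{2.7}$$

By the Cauchy–Schwarz inequality, it suffices to treat one sector, in which $N$ and the outside letters are fixed. There $\Psi=\Psi_\Delta$ is constant, and $Y=\Psi'-\Psi$ has mean zero under the uniform measure. We may assume $\Psi>0$. We first show that

$$\operatorname{Var}Y\le2(k/M)^2\Psi,\qquad Y\ge-8\sqrt2\,(k/M)\sqrt\Psi. \tag{2.8}$$

For the variance, choose a part $\Delta_a$ with probability $M_a/M$, and then a uniform $k$-subset $S$ of it. Let $S'$ be an independent copy. Let $\pi_d$ be the sector probability of a prescribed pattern of $2k$ letters with $d$ rods. The probability that $S\cup S'$ is vacant is $\sum_d\binom{|S\cap S'|}d\pi_d$, and its average is the mean of $\Psi'^2$. For $d\ge1$ the coefficient of $\pi_d$ averages to

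$$\sum_{a=1,2}\Big(\frac{M_a}M\Big)^2\binom kd^2\Big/\binom{M_a}d.$$

Subsets of the whole block give $\Psi^2$ in the same way, and the terms $d=0,1$ of the two expansions agree. For $d\ge2$ the displayed coefficient is at most $2(k/M)^2\binom kd$. Since $\sum_d\binom kd\pi_d=\Psi$, the first bound follows.

The second bound is trivial if $M<6k$. Otherwise note that

$$\Psi_{\Delta_a}\ge\prod_i\Big(1-\frac{N_a/M_a}{1-3i/M}\Big)_+,$$

and that the right side is convex in $N_a/M_a$. Thus $\Psi'\ge\prod_i(1-N/(M-3i))_+$. Denote the factors in (2.6) by $\alpha_i$. Changing one factor at a time gives

$$-Y\le\frac{4k}M\sum_i(1-\alpha_i)\prod_{i'\ne i}\alpha_{i'}.$$

Every $i$ has a neighbor $i^*$ with $\alpha_{i^*}\le2\alpha_i$. With $x=\sum_i(1-\alpha_i)$, therefore,

$$\prod_{i'\ne i}\alpha_{i'}\le\sqrt{2\Psi}\prod_{i'\ne i,i^*}\sqrt{\alpha_{i'}}\le\sqrt{2\Psi}\,e^{1-x/2}.$$

Since $xe^{1-x/2}\le2$, this proves (2.8).

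Now write $f=\bar f+\tilde f$, where $\bar f$ is the sector mean. Then $-\sum f^2Y=-2\bar f\sum\tilde fY-\sum\tilde f^2Y$. By (2.8) this is at most

$$10\sqrt2\,(k/M)\sqrt\Psi\,\Big(\sum f^2\Big)^{1/2}\Big(\sum\tilde f^2\Big)^{1/2}.$$

The exclusion process with unit exchange rates on an interval of $M$ sites has spectral gap $2(1-\cos(\pi/M))\ge8/M^2$ in every nontrivial sector [13]. That is,

$$\sum\tilde f^2\le\frac{M^2}8\,\mathcal E_\Delta(f), \tag{2.9}$$

and (2.7) follows.

## 3. LOCAL EQUILIBRIUM AT FAST DIFFUSION

In this section and the next, $T\le T_0$ and $n$ exceeds a constant depending on $T_0$. Constants $C$ may depend on $T_0$, but not on $k$ or $n$.

Let $\nu$ be the product measure with rod probability $\rho(T)$. Denote its expectation by $E$ and its $L^2$ norm by $\|\cdot\|$. Put $\mathcal D_\Delta(f)=\mathcal E_\Delta(f\sqrt\nu)$, omitting $\Delta$ when it is the whole word. Let $f_j=c/\nu$ on words of length $j$, so that $\langle G\rangle=E[f_jG]$.

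We shall find a function $h(T)\ge1$ such that, for all $j$,

$$\|f_j\|+m\,\mathcal D(f_j)^{1/2}\le h(T)\,e^{Cj/m},\qquad \int_0^{T_0}h^2\,dT\le C. \tag{3.1}$$

To avoid $\rho=0$, we first define $\nu$ with $\theta_0(T+\delta)$ in place of $\theta_0(T)$, and let $\delta\to0$ at the end.

**Evolution of the norms.** Put $a_j=\|f_j\|^2$. Since $f_j$ is a conditional expectation of $f_{j+1}$, both $a_j$ and $\mathcal D(f_j)$ increase with $j$, and $\|f_{j+1}-f_j\|^2=a_{j+1}-a_j$. Let $e_j$ be the contribution of the last bond to $\mathcal D(f_{j+1})$. Then $\mathcal D(f_i)\ge\sum_{j<i}e_j$.

Insert (2.1) in $\dot a_j=2\sum f_j\dot c-\sum f_j^2\dot\nu$. Interior exchanges give $-2m^2\mathcal D(f_j)$. By reflection symmetry, each of the two boundary exchanges gives

$$2m^2E[f_j(f_{j+1}\circ\sigma_j-f_{j+1})]\le2m^2\sqrt{2e_j(a_{j+1}-a_j)}.$$

Here we wrote $f_j=f_{j+1}-(f_{j+1}-f_j)$ and dropped a negative term.

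Put $U_j=k^{-1}\sum_{y=1}^{j-k+1}V_y$ and $\hat a_j=E[U_jf_j^2]\le ja_j/k$. The loss term in (2.1) contributes at most $-2\hat a_j$. In the gain term use $\nu(w^i)=\nu(w)q/\rho$ and

$$2f_j(w)f_{j+k-1}(w^i)\le f_j(w)^2+f_{j+k-1}(w^i)^2.$$

This bounds its contribution by $\hat a_{j+k-1}+E[Nf_j^2]\,q/(k\rho)$, where $N$ counts rods. By (2.2),

$$\frac{qN}{k\rho}-\frac{\dot\nu}\nu=u^{k-1}\Big(\frac j{k\lambda}-N\Big)=:\tau.$$

Deposition and the change of $\nu$ therefore contribute at most $\hat a_{j+k-1}-\hat a_j+E[(\tau-U_j)f_j^2]$.

We next show that, with an absolute constant $C_1$,

$$E[(\tau-U_j)f^2]\le m^2\mathcal D(f)+C_1(1+j/m)\|f\|^2. \tag{3.2}$$

The function $\tau$ is additive over blocks, and each letter contributes at most $1/k$ to it. Divide the word into cells of $k$ letters, using one of the $k$ possible offsets. Fewer than $2k$ letters are left over. Group the cells into at most $1+2j/m$ blocks, each of $l\le n$ cells. For each block,

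$$E\Big[f^2\Big(l\Psi_\Delta-\sum_{\rm cells}V\Big)\Big]\le20kl\,\|f\|\,\mathcal D_\Delta(f)^{1/2}\le m^2\mathcal D_\Delta(f)+100\|f\|^2.$$

The first inequality follows by induction on $l$. Split $l$ into $l_1=\lfloor l/2\rfloor$ and $l_2=\lceil l/2\rceil$, apply (2.7) with $\Psi\le1$, and use $(l_1^2+l_2^2)^{1/2}\le3l/4$.

Convexity gives $(1-z)_+^k\ge u^{k-1}(1/\lambda-kz)$. Taking $z=N/(k(l-1))$ in (2.6) shows that $l\Psi_\Delta\ge(l-1)\Psi_\Delta\ge\tau_\Delta-1$. For $l=1$ this is trivial. Summing over blocks and averaging over offsets proves (3.2).

**Summation over windows.** Take positive weights $\omega_j(T)$, decreasing in $j$, such that

$$\dot\omega_j\le-\frac{C_1j}m\omega_j-\frac jk(\omega_{j-k+1}-\omega_j). \tag{3.3}$$

Put $\Omega_j=\sum_{i>j}\omega_i$ and $\mathcal A=\sum_{j\ge1}\omega_ja_j$. Then

$$\sum_j\Omega_je_j\le\sum_j\omega_j\mathcal D(f_j),\qquad \sum_j\Omega_j(a_{j+1}-a_j)\le\mathcal A.$$

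If the weights decay fast enough for termwise differentiation, the preceding estimates and Young's inequality give

$$\dot{\mathcal A}+\frac{m^2}2\sum_j\omega_j\mathcal D(f_j)\le C_1\mathcal A+16m^2\sum_j\frac{\omega_j^2}{\Omega_j}(a_{j+1}-a_j). \tag{3.4}$$

Weights $e^{-\beta j}$ satisfy (3.3) if $\dot\beta\ge C_1/m+(e^{k\beta}-1)/k$. For $n\ge\gamma(T_0)$ this holds with

$$\beta=\gamma/m,\qquad \dot\gamma=C_1+2\gamma,\qquad \gamma(0)=1.$$

For small $\delta$ we then have $\mathcal A(0)=\sum_je^{-j/m}u^{-j}\le2m$.

To justify (3.4) for these weights, use first $\omega_j=\min(e^{-\beta j},Le^{-\beta'j})$. Choose $\beta'$ to satisfy the same differential inequality, with $e^{-\beta'}$ less than half the minimum of $\rho$ and $u$ on $[0,T_0]$. This is possible on any time interval of a fixed small length.

The truncated weights satisfy (3.3), and all series converge uniformly because $a_j\le\min(\rho,u)^{-j}$. Also $\omega_j/\Omega_j$ is bounded independently of $L$. Gronwall's inequality and $L\to\infty$ show that the untruncated sum stays bounded on each successive interval. Dominated convergence then gives the integrated form of (3.4) without truncation.

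For the untruncated weights $\omega_j/\Omega_j\le2\gamma/m$. The right side of (3.4) is thus at most $(C_1+64\gamma^2)\mathcal A$, and we obtain

$$\int_0^{T_0}\frac1m\sum_je^{-\gamma(T_0)j/m}\big[a_j+m^2\mathcal D(f_j)\big]dT\le C.$$

By Fatou's lemma this survives $\delta\to0$. The bracket increases with $j$, so (3.1) follows.

**Averages of local functions.** Let $G$ depend on $M_0\le k$ consecutive letters, and expand $G=\sum_SG_S\prod_{x\in S}\xi_x$. Say that $G$ has *order* $d$ if $\sum_{|S|=i}G_S=0$ for every $i<d$.

Suppose these letters lie in an interval of $\lfloor c_0m\rfloor$ letters, where $0<c_0\le1$ is fixed. Let $Z$ depend only on letters outside that interval, and let everything fit in a window of $j$ letters. Then, with constants that may depend on $c_0$,

$$|\langle GZ\rangle|\le Che^{Cj/m}\|G\|\,\|Z\|\times\begin{cases}(M_0/m)^{d/2},&d=1,2,\\ (M_0/m)^{3/2}\ln(m/M_0),&d=3,\\ (M_0/m)^{3/2},&d=\infty.\end{cases} \tag{3.5}$$

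To prove this, surround the support of $G$ by nested blocks of lengths $M_i=2^iM_0$, for as long as they fit in the interval. Let $\Pi_i$ average over permutations of the $i$th block, and let $\Pi_{-1}$ be the identity. The monomials are orthogonal. By Cauchy–Schwarz, $\Pi_i$ multiplies the squared norm of the part of degree $e$ by at most $\binom{M_0}e/\binom{M_i}e\le2^{-ie}$. It annihilates the parts with $e<d$. Hence $\|\Pi_iG\|\le2^{-id/2}\|G\|$.

The function $G_i=\Pi_{i-1}G-\Pi_iG$ satisfies $\Pi_i(G_iZ)=0$. Average $G_iZ$ over $\lfloor m/M_i\rfloor$ translates whose $i$th blocks are disjoint. Apply (2.9) to each translate, and then use Cauchy–Schwarz and (3.1). The result is

$$|\langle G_iZ\rangle|\le Che^{Cj/m}(M_i/m)^{3/2}\|G_i\|\,\|Z\|.$$

Sum over $i$, and estimate the last $\Pi_iG$ directly with the bound on $\|f_j\|$. This gives (3.5).

## 4. THE FIRST CORRECTION ON THE LATTICE

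The function $W$ has order two, and $\|W\|\le1$. Relations (3.5) and (2.5) already give

$$\langle W\rangle=O(h/n),\quad \theta-\theta_0=O(1/n),\quad \langle\xi\rangle=O(1/m),\quad F-\Phi_0=O(h/n). \tag{4.1}$$

To find the coefficient of $1/n$ we need the pair function $\Gamma(r)=\langle\xi_0\xi_r\rangle$, $r\ge1$. We also write $P(r)=\langle V_{1-k}\xi_r\rangle$.

For a sequence $\alpha$, put $|\alpha|^2=m^{-1}\sum_{r\ge1}e^{2Br/m}\alpha_r^2$, where $B$ is a large constant. Split $\sum_r\alpha_r\xi_r$ into the ranges $im<r\le(i+1)m$. Since $\|\xi\|^2\le C/k$, the $i$th piece has norm at most $C\sqrt n\,e^{-Bi}|\alpha|$. Apply (3.5) to each piece, with the interval extending to the left. The choices $G=\xi_0$, $G=\xi_{-1}-\xi_0$ and $G=W_{1-k}$ give

$$\Big|k\sum_r\alpha_r\Gamma(r)\Big|\le Ch|\alpha|,\qquad \Big|km\sum_r\alpha_r[\Gamma(r+1)-\Gamma(r)]\Big|\le Ch|\alpha|, \tag{4.2}$$

$$\sum_r\alpha_rP(r)=q\langle\xi\rangle\sum_r\alpha_r+u^{k-1}k\sum_r\alpha_r\Gamma(r)+O(hn^{-1/2}|\alpha|). \tag{4.3}$$

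In (4.3) we used (2.4), and replaced $\Gamma(r+i)$ by $\Gamma(r)$ for $i<k$ by means of (4.2). Taking for $\alpha$ an indicator in (4.2) also gives

$$km|\Gamma(r)-\Gamma(1)|\le Ch\sqrt{(r-1)/m}\;e^{Br/m}. \tag{4.4}$$

The quadratic part of $W$ has average $u^{k-2}\sum_{r<k}(k-r)\Gamma(r)$, and the rest of $W$ has order three. Therefore

$$n\langle W\rangle=\tfrac12\kappa u^{k-2}\,km\,\Gamma(1)+O(hn^{-1/2}\ln n). \tag{4.5}$$

**The pair equation.** Let $\Xi(r)=\sum_{y=1}^{r-k}\langle\xi_0V_y\xi_r\rangle$. Equation (2.1) gives exactly

$$\begin{aligned}k\dot\Gamma(r)={}&2km^2\nabla^2\Gamma(r)+\Xi(r+k-1)-\Xi(r)-(k-r)_+\rho^2F\\&-2uP(r)-2\rho\sum_{i=0}^{\min(k,r)-1}P(r-i)+\frac{2q}\lambda\langle\xi\rangle.\end{aligned} \tag{4.6}$$

Here $\nabla^2$ is the second difference, with $\nabla^2\Gamma(1)=\Gamma(2)-\Gamma(1)$. The $\Xi$ terms describe deposition between the two letters, and the $F$ term describes deposition covering both. The terms in the second line arise when one of the letters is a new rod, when exactly one is covered, and from the time dependence of $u$.

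Let $\phi$ be smooth and even, with Gaussian decay of $\phi$, $\phi'$ and $\phi''$. Let $\phi_r$ be its average over $[(r-1)/m,r/m]$, and put

$$Q[\phi]=k\sum_{r\ge1}\phi_r\Gamma(r),\qquad \|\phi\|_*^2=\int_0^\infty e^{2(B+1)x}\phi^2\,dx.$$

Both $\|\phi\|_*$ and $|\phi(0)|$ are at most $\|\phi'\|_*$. We multiply (4.6) by $\phi_r$, sum over $r$, and treat the terms in four groups.

*Diffusion.* Summation by parts gives $-2km\sum_r[\Gamma(r+1)-\Gamma(r)]\,m(\phi_{r+1}-\phi_r)$. Since $\phi'(0)=0$, replacing $m(\phi_{r+1}-\phi_r)$ by $\phi'(r/m)$ turns this into $2Q[\phi'']$. By (4.2) the error is $O(h\|\phi''\|_*/m)$.

*Contraction of the diffuser space.* The $\Xi$ terms give $\sum_{r>k}\psi_r\Xi(r)$, where $\psi_r=\phi_{r-k+1}-\phi_r$. This difference is $-(k-1)/m$ times an average of $\phi'$ over $[(r-k)/m,r/m]$, so $|\psi|\le C\|\phi'\|_*/n$.

Replacing $V_y$ by $q$ leaves $q\sum_{r>k}(r-k)\psi_r\Gamma(r)$. By (4.2) this equals $-\kappa qQ[x\phi']$, up to $O(h(\|\phi'\|_*+\|\phi''\|_*)/n)$. The remainder is $\langle\xi_0Z\rangle$, where

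$$Z=\sum_{r>k}\psi_r\xi_r\sum_{y=1}^{r-k}(V_y-q).$$

Terms with different $r$ are orthogonal, and the inner sum has squared norm at most $2kr$. The $r$th term thus has squared norm at most $Cr\psi_r^2$. Splitting into ranges as before, (3.5) bounds the remainder by $Ch(km)^{-1/2}m|\psi|\le Chn^{-1/2}\|\phi'\|_*$.

*The source.* For $r<k$ we have $|\phi_r-\phi(0)|\le n^{-1/2}\|\phi'\|_*$. By (4.1), the $F$ term is $-\binom k2\rho^2\Phi_0\,\phi(0)+O(hn^{-1/2}\|\phi'\|_*)$.

*The second line.* The $P$ terms sum to $-2\sum_r\tilde\phi_rP(r)$, with $\tilde\phi_r=u\phi_r+\rho\sum_{i=0}^{k-1}\phi_{r+i}$. The sequence $\tilde\phi_r-\phi_r/\lambda$ has norm $O(\|\phi'\|_*/n)$. When (4.3) is inserted, the terms in $\langle\xi\rangle$ cancel to this accuracy. What remains is $-2\mu Q[\phi]+O(hn^{-1/2}\|\phi'\|_*)$.

Altogether,

$$\frac d{dT}Q[\phi]=Q[2\phi''-\kappa qx\phi'-2\mu\phi]-\frac{\kappa\theta_0^2\Phi_0}{2\lambda^2}\phi(0)+O\Big(\frac{h\|\phi'\|_*}{\sqrt n}+\frac{h\|\phi''\|_*}n\Big). \tag{4.7}$$

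**Solution.** Let $\mathcal N_v$ be the centered Gaussian density of variance $v$, and put $v(s,T)=4\lambda(T)^2\int_s^T\lambda^{-2}$. By (2.2), the function

$$\phi^s(x)=\frac{q(T)^2}{q(s)^2}\,(\mathcal N_{v(s,T)}*\phi)\Big(\frac{\lambda(T)}{\lambda(s)}x\Big)$$

solves $\partial_s\phi^s+2\partial_x^2\phi^s-\kappa qx\partial_x\phi^s-2\mu\phi^s=0$. Use it in (4.7), and integrate from $s=0$, where $\Gamma=0$. Only the source and the error survive. The source contributes $\int_0^\infty g\phi\,dx$, where

$$g(x,T)=-\kappa q(T)^2\int_0^T\frac{\theta_0(s)^2}{\Phi_0(s)}\,\mathcal N_{v(s,T)}(x)\,ds. \tag{4.8}$$

For any fixed smooth $\phi$ of compact support, symmetrization and (4.2) therefore give

$$k\sum_{r\ne0}\phi(r/m)\Gamma(|r|)=\int_{-\infty}^\infty g\phi\,dx+O(hn^{-1/2}). \tag{4.9}$$

To reach $r=1$, take instead $\phi=2\mathcal N_{1/n^2}$. By (4.4), $Q[\phi]=km\Gamma(1)+O(hn^{-1/2})$. The source contributes $g(0,T)+O(1/n)$. The accumulated error in (4.7) is at most

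$$C\int_0^Th(s)\Big[n^{-1/2}(T-s+n^{-2})^{-3/4}+n^{-1}(T-s+n^{-2})^{-5/4}\Big]ds,$$

whose integral over $T\le T_0$ is $O(n^{-1/2})$. Comparison of (4.8) with (1.3) shows that

$$\tfrac12\kappa u^{k-2}g(0,T)=-\Phi_0K. \tag{4.10}$$

Thus (4.5) becomes

$$\int_0^{T_0}\big|n\langle W\rangle+\Phi_0K\big|\,dT\le Cn^{-1/2}\ln n. \tag{4.11}$$

Substitution in (2.5) proves (1.5) on bounded intervals, with the stated remainder.

## 5. ACCURACY OF THE THEORY AT ALL TIMES

The constants of Section 3 grow with $T_0$. For large times we use entropy instead. In this section $\Phi$ means $\Phi(\theta)$, evaluated at the true coverage, and $\zeta=k\Phi/\theta$. Note that $1-\theta\ge e^{-T}$, because $F\le1-\theta$.

**Entropy production.** Define the nonnegative quantities

$$I=k^3\sup\sum_{w,w'}\Big(\sqrt{c(wA0w')}-\sqrt{c(w0Aw')}\Big)^2,$$

$$J=\sup\sum_{w,w'}\Big[c(w0^kw')\,G-\zeta\,c(wAw')(e^G-1)\Big].$$

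The sums run over words of fixed lengths. The suprema are over these lengths and, for $J$, over functions $G(w,w')$. We claim that

$$H(T):=\int_0^T\Big(\Phi-F-\frac{4I}\epsilon-J\Big)ds\ge0. \tag{5.1}$$

Consider first a ring of $L$ sites, and multiply its Shannon entropy by $k/L$. A pair of configurations related by a hop, with probabilities $p$ and $p'$, produces entropy at rate

$$m^2(p-p')\ln(p/p')\ge4m^2(\sqrt p-\sqrt{p'})^2.$$

A deposition leading from probability $p$ to probability $p'$ contributes $1/k$ times

$$p\ln(p/p')\ge p(1+\ln\zeta+G)-\zeta e^Gp'.$$

Group configurations by the adjacent words $w,w'$, using Cauchy–Schwarz for the hops. Since $\zeta c(A)=\Phi$, the scaled entropy grows at a rate of at least

$$F\ln\zeta+F-\Phi+4I/\epsilon+J,$$

with the suprema restricted to word lengths that fit on the ring.

Let $\mathcal S(\theta)$ be the concave function with $\mathcal S(0)=0$ and $\mathcal S'=\ln\zeta$. Then $F\ln\zeta=d\mathcal S(\theta)/dT$. The number of configurations with $N$ rods is at most

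$$k\binom{L-(k-1)N}N\le k\exp\big[(L/k)\,\mathcal S(kN/L)\big].$$

The scaled entropy is therefore at most $\mathcal S(\theta)+o(1)$ as $L\to\infty$, and it vanishes initially. Local probabilities on the ring converge to those on the line, because the rates are bounded and of finite range [14]. Fatou's lemma gives (5.1).

**The cost of a reduced rate.** Write $F=\Phi(1-y)$. We show that $y>0$ forces entropy production.

Let $\psi_l=\langle\Psi_\Delta\rangle$ for a block of $kl$ letters, so that $\psi_1=F$. Applying (2.7) to $f=\sqrt c$ gives $\sqrt{\psi_{2l}}-\sqrt{\psi_l}\le5\sqrt{2lI}$. For $l$ a power of two, summation yields

$$\sqrt{\psi_l}\le\sqrt F+18\sqrt{lI}.$$

For $l\ge2$, apply Jensen's inequality to $\Psi_\Delta\ge(1-N/(k(l-1)))_+^k$, and then Bernoulli's inequality:

$$\sqrt{\psi_l/\Phi}\ge\Big(1-\frac\theta{k(1-\theta)(l-1)}\Big)_+^{k/2}\ge1-\frac1{(1-\theta)l}.$$

If $x=1-\sqrt{F/\Phi}$ is positive, choose a power of two with $2\le l(1-\theta)x<4$. The last two displays give $(1-\theta)\Phi x^3\le72^2I$. Since $y\le2x$,

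$$\frac{4I}\epsilon\ge\frac{2\Phi\,y_+^3}{y_*^2},\qquad y_*=144\sqrt{\frac\epsilon{1-\theta}}. \tag{5.2}$$

**The uniform bound.** Take $T_0\ge0$, and integrate over an interval $[T_0,T]$ on which $y_*\le1/2$. By (5.1) and (5.2),

$$2\int\Phi\,y_+^3/y_*^2\le H(T_0)+\int\Phi y.$$

Where $y>y_*$ we have $y\le y^3/y_*^2$. Where $0<y\le y_*$ we have $\Phi\le2F=2\dot\theta$. Consequently,

$$\int\Phi y_+\le H(T_0)+4\int y_*\,d\theta,\qquad \int\Phi y_-\le H(T_0)+\int\Phi y_+.$$

The function $\Phi(\theta)$ is decreasing. Hence $(\theta_0-\theta)_\pm$ grows by at most $\int\Phi y_\pm$.

Once $y_*\ge1/2$, we have $1-\theta\le288^2\epsilon$. Both coverages increase and stay below 1, so their distance can grow by at most this amount afterwards. Thus, for every $T\ge T_0$,

$$|\theta-\theta_0|(T)\le|\theta-\theta_0|(T_0)+2H(T_0)+1152\sqrt{\epsilon(1-\theta(T_0))}+288^2\epsilon. \tag{5.3}$$

Taking $T_0=0$ proves (1.4) when $288\sqrt\epsilon\le1$. Otherwise (1.4) is trivial.

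**Uniformity of the expansion.** It suffices to prove (1.5) along sequences with $n\to\infty$ on which $k$ is constant or tends to infinity. Along such a sequence $\theta_0,\lambda,q,\mu,u$ and $k\rho$ converge locally uniformly. We use the same symbols for the limits, and note that $\theta_0(T_0)\to1$ as $T_0\to\infty$. By Section 4, (2.3) and (5.3), it remains to show that

$$\lim_{T_0\to\infty}\ \limsup_{n\to\infty}\ nH(T_0)=0. \tag{5.4}$$

The derivative $\Phi''=\kappa\Phi/[(1-\kappa\theta)(1-\theta)]^2$ is bounded for bounded times, uniformly in $k$. So (4.1) and (4.11) give

$$n\int_0^{T_0}(\Phi-F)\,dT\to\int_0^{T_0}\Phi_0K\,dT. \tag{5.5}$$

We now need matching lower bounds on $I$ and $J$. Restrict time to $[T_1,T_0]$ with $T_1>0$. Let $\phi$ be smooth, with compact support not containing the origin, and put

$$X=n^{-1/2}\sum_r\phi(r/m)\xi_r,\qquad \chi=\theta_0u.$$

Under $\nu$, each exponential moment of $X$ is bounded, since $Ee^{a\xi}\le e^{\rho ua^2}$ for $|a|\le1$. Below, $\approx$ means equality up to $O(hn^{-1/2})$, an error whose time integral tends to zero.

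We have $k\langle\xi^2\rangle\approx\chi$. Applying (4.9) to the autocorrelation of $\phi$ gives

$$\langle X^2\rangle\approx\Sigma[\phi]:=\int|\hat\phi(p)|^2\,[\chi+\hat g(p)]\,\frac{dp}{2\pi},$$

where a hat denotes the Fourier transform.

In $J$, place the rod at position 0 and choose $G=X/\sqrt n$. Its indicator is $1_A=\rho-\xi_0$, and $\zeta=(q/\rho)(1+O(1/n))$. By (4.3) and (4.9), the terms in $\langle\xi\rangle$ cancel from the part linear in $G$. After multiplication by $n$, that part is

$$\approx\Big(u^{k-1}+\frac q{k\rho}\Big)\int g\phi=\frac q\chi\int g\phi.$$

The rest is $-\zeta\langle1_AZ\rangle$, with $Z=n(e^G-1-G)$ and $\|Z-X^2/2\|\le Cn^{-1/2}$. Since $\rho\ge1/(Ck)$ on $[T_1,T_0]$, (3.5) gives $\langle\xi_0Z\rangle/\rho\approx0$. Thus

$$nJ\ge\frac q\chi\int g\phi-\frac q2\Sigma[\phi]-O(hn^{-1/2}). \tag{5.6}$$

In $I$, use $(\sqrt c-\sqrt{c'})^2\ge G(c-c')-G^2(c+c')/2$ with $G=X/(m\sqrt n)$. This gives

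$$4nI/\epsilon\ge4km\sqrt n\,\langle(\xi_1-\xi_0)X\rangle-2k\langle(\xi_1-\xi_0)^2X^2\rangle.$$

Sum the first term by parts and use (4.9). In the second, $k(\xi_1-\xi_0)^2$ has norm $O(\sqrt k)$, so (3.5) allows us to replace it by its mean $2\chi/\lambda$. Hence

$$4nI/\epsilon\ge4\int g\phi'-\frac{4\chi}\lambda\Sigma[\phi]-O(hn^{-1/2}). \tag{5.7}$$

To optimize these bounds, put $z(p,T)=\hat g(p/\lambda,T)/\chi$. From (4.8) and (2.2), $z\le0$, $z\to0$ as $T\to0$, and

$$\partial_Tz=-\Big(\frac{2p^2}{\lambda^2}+\frac\mu{\theta_0}\Big)z-\kappa\theta_0\mu(1+z). \tag{5.8}$$

The right side is positive at $z=-1/2$, so $-1/2\le z\le0$.

Maximize (5.6) and (5.7) separately over $\phi\in L^2$, by completing squares in Fourier space. The two maxima add up to

$$\mathcal P(T)=\int\Big(\frac{2p^2}{\lambda^2}+\frac\mu{\theta_0}\Big)\frac{z^2}{1+z}\,\frac{dp}{4\pi}.$$

Since $\hat g=O(p^{-2})$, both functionals are continuous on $L^2$, and their maximizers depend continuously on $T>0$. They can therefore be approximated by admissible functions $\phi$ that are piecewise constant in time. Letting $T_1\to0$ afterwards, we obtain

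$$\liminf_{n\to\infty}\ n\int_0^{T_0}(4I/\epsilon+J)\,dT\ge\int_0^{T_0}\mathcal P\,dT.$$

Finally, (4.10) says that $\Phi_0K=-\kappa\theta_0\mu\int z\,dp/4\pi$. Multiply (5.8) by $z/(1+z)$, integrate over $p$ and $T$, and use (5.5). The result is

$$\limsup_{n\to\infty}nH(T_0)\le\int[z-\ln(1+z)]\frac{dp}{4\pi}\le\int|z|\frac{dp}{4\pi}=\frac{\Phi_0K}{\kappa\theta_0\mu},$$

with everything on the right evaluated at $T_0$. By (2.3) this is $O(T_0^{-1/2})$. This proves (5.4) and completes the proof of the Theorem.

## 6. CONTINUUM DEPOSITION

As in [2], the continuum is the limit $k\to\infty$ at fixed $R$, $\ell$ and $D$. Since $0\le\dot\theta\le1$, the lattice coverages have locally uniform limit points. Our estimates do not depend on $k$, so the Theorem holds for every such limit. Uniqueness of the limit is neither needed nor proved here.

In this case $\dot\theta_0=(1-\theta_0)e^{-\theta_0/(1-\theta_0)}$, and (1.3) becomes

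$$K(T)=\left.\frac{e^{-2\theta_0/(1-\theta_0)}}{2(1-\theta_0)^2}\right|_T\ \int_0^T\left.\frac{\theta_0^2\,e^{\theta_0/(1-\theta_0)}}{1-\theta_0}\right|_s\left[8\pi\int_s^T\frac{ds'}{(1-\theta_0(s'))^2}\right]^{-1/2}ds. \tag{6.1}$$

For large $T$ we have $\lambda\simeq1/\ln T$, $\mu\simeq1/T$ and $\Phi_0\simeq1/(T\ln^2T)$. Rescaling $s$ by $T$ gives

$$K\simeq\frac{2\ln T}{3\sqrt{8\pi T}},\qquad \theta_1\simeq\frac4{3\sqrt{8\pi T}\,\ln T}. \tag{6.2}$$

## 7. DISCUSSION

By (4.11), the corrected rate equation is

$$\frac{d\theta}{dT}=\Phi(\theta)\big[1-\sqrt\epsilon\,K(T)\big], \tag{7.1}$$

with a residual whose absolute integral over any bounded interval is $O(\epsilon^{3/4}\ln\epsilon^{-1})$. It has no adjustable parameter.

The mechanism is visible in (4.8). Deposition creates negative density correlations, and diffusion spreads them over a distance proportional to $\sqrt D$. Their value at short distances, which sets the deposition rate, is therefore of order $D^{-1/2}$.

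For small $T$, (1.3) gives

$$K\simeq\frac{4\kappa^2}{15\sqrt{2\pi}}\,T^{5/2},\qquad \theta_1\simeq\frac{8\kappa^2}{105\sqrt{2\pi}}\,T^{7/2}. \tag{7.2}$$

Since $K$ is not constant, no constant renormalization of the rate reproduces the leading correction.

For fixed $k$ and large $T$ we have $\lambda\to1/k$, $\mu\simeq1/(\kappa T)$ and $\Phi_0\propto T^{-k/(k-1)}$. With $\mathrm B$ the beta function, these give

$$\theta_1\simeq\frac{k-1}{k(k+1)}\,\mathrm B\Big(\frac{2k-1}{k-1},\frac12\Big)\frac1{\sqrt{8\pi T}},\qquad K^2\propto(1-\theta_0)^{k-3}. \tag{7.3}$$

The relative correction thus grows for dimers, tends to a constant for trimers, and decays for $k\ge4$. This agrees with the classification in [2]. It also shows that, at this order, the relative error scales as the square root of the parameter that [2] requires to be small.

Relations (6.2) and (7.3) describe the coefficient of $\sqrt\epsilon$, with $\epsilon\to0$ taken first. The Theorem controls the absolute error of the coverage at all times. It does not determine the ratio $(1-\theta)/(1-\theta_0)$ as $T\to\infty$ at fixed $D$. Likewise, [2] asserted that $\theta\le\theta_0$ for every $D$; we have proved this at each fixed $T>0$ for all sufficiently large $D$.
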